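\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{a4}
\usepackage{amssymb}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\newcommand{\Int}{\int_{-\infty}^\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}

\title{Asymptotic behaviour and determinacy of the Berg--Urbanik semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bernstein function $f$ defines a product convolution semigroup with moments $(f(1)\cdots f(n))^c$, $c>0$. We give a complete asymptotic expansion of its densities at the right end of the support. It is valid in particular when $s^2f'(s)/f(s)$ grows at least like $(\log s)^\theta$ with $\theta>2$, and the exponent $2$ is best possible. For arbitrary $f$, even when no density exists, we prove that the moment sequence is Stieltjes indeterminate if and only if $\sum f(n)^{-c/2}<\infty$.
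\end{abstract}

\section{Introduction}
Let
\begin{equation}\label{eq:f}
f(s)=f(0)+\gamma s+\int_0^\infty(1-e^{-sx})\,d\nu(x)
\end{equation}
be a non-constant Bernstein function, see \cite{SSV}. Its logarithmic derivative is completely monotonic, and by concavity of $f$ it is at most $1/s$. Hence
\begin{equation}\label{eq:g}
0<g(s):=\frac{f'(s)}{f(s)}=\int_0^\infty e^{-su}\,d\rho(u)\le\frac1s,\quad s>0,
\end{equation}
for a positive measure $\rho$ on $(0,\infty)$. For $\Rea z\ge0$ put
\begin{equation}\label{eq:K}
K(z)=z\log f(1)+\int_0^\infty\left[e^{-zu}-1+z(1-e^{-u})\right]d\Pi(u),\quad
d\Pi(u)=\frac{d\rho(u)}{u(e^u-1)}.
\end{equation}
By \cite[Theorem 1.8]{B1} and \cite[Theorem 2.2]{B2} there is a product convolution semigroup $(\kappa_c)_{c>0}$ of probability measures on $(0,\infty)$ with
\begin{equation}\label{eq:mellin}
\int_0^\infty t^z\,d\kappa_c(t)=e^{cK(z)},\qquad
\int_0^\infty t^n\,d\kappa_c(t)=(f(1)\cdots f(n))^c.
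\end{equation}
In \cite{PV} it is named the Berg--Urbanik semigroup of $f$. We write $e_c$ for the density of $\kappa_c$ when there is one. A measure on $[0,\infty)$ is S-determinate if no other measure on $[0,\infty)$ has the same moments, and S-indeterminate otherwise.

The function $f(s)=s$ gives $K(z)=\log\Gamma(1+z)$ and the semigroup of Urbanik \cite{U}. For this case Berg and L\'opez \cite[Theorem 2.1]{BL} proved
\begin{equation}\label{eq:BL}
e_c(t)=\frac{(2\pi)^{(c-1)/2}}{\sqrt c}\,\frac{\exp(-ct^{1/c})}{t^{(c-1)/(2c)}}\left[1+\mathcal O(t^{-1/c})\right],\quad t\to\infty.
\end{equation}
From this they recovered the result of \cite{B1} that $(n!)^c$ is S-indeterminate exactly for $c>2$. Both statements were carried over to the moments $(\Gamma(an+b)/\Gamma(b))^c$ in \cite{B3}.

The leading term of \eqref{eq:BL} has been found for two classes of Bernstein functions. Patie and Vaidyanathan \cite{PV}, building on the case $c=1$ in Patie and Savov \cite{PS2}, treat unbounded $f$ whose powers $f^a$, $0<a<1$, have non-increasing L\'evy densities, and they also handle the derivatives of $e_c$. A theorem of Le\.zaj \cite[Theorem 3.1]{Le} on spectrally one-sided L\'evy processes, which allows $c$ to vary, applies when $f$ is unbounded and $s^{2-\theta}K''(s)$ is almost increasing for some $\theta>0$. Its counterpart for subordinators, which corresponds to bounded $f$, is in \cite{GLT}.

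Determinacy has likewise been decided only under extra hypotheses. Let $\underline\alpha$ and $\overline\alpha$ be the lower and upper limits of $\log f(s)/\log s$ at infinity. It is shown in \cite[Theorem 2.1]{PV} that $\kappa_c$ is S-determinate for $c<2/\overline\alpha$. Indeterminacy is obtained there for $c>2$ if $\gamma>0$, for $c>2/\underline\alpha$ under the above condition on the powers $f^a$, and in further cases by factorization. Simon \cite{Si}, using a theorem of Pakes \cite{Pa}, showed that Carleman's condition is necessary for S-determinacy when the image of $\kappa_1$ under the logarithm is self-decomposable. These arguments rest on a density for $\kappa_c$ or for one of its factors, and \cite{Si} points to absolute continuity as the first obstacle in general.

This paper has two aims. We extend \eqref{eq:BL} to an expansion of all orders, for a class of Bernstein functions containing both of the classes above. We then decide determinacy for every $f$ and every $c$, by a method which needs no density.

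To state the expansion we need the analogue of Binet's formula for $K$; formulas of this kind are known, cf.\ \cite{PS1}. For $\Rea z>0$ define
$$
E(z)=\int_0^\infty\left(\frac12-\frac1u+\frac1{e^u-1}\right)\frac{e^{-zu}}{u}\,d\rho(u).
$$
Integration of \eqref{eq:g} gives $\Log f(z)=\log f(1)+\int(e^{-u}-e^{-zu})u^{-1}d\rho(u)$, where $\Log$ is the principal logarithm. Comparing with the derivative of \eqref{eq:K} we get
\begin{equation}\label{eq:K1}
K'(z)-\Log f(z)=\int_0^\infty\left(\frac1u-\frac1{e^u-1}\right)e^{-zu}\,d\rho(u)=\frac{g(z)}2+E'(z).
\end{equation}
The bracket in the definition of $E$ lies between $0$ and $\min(1/2,u/12)$, so
\begin{equation}\label{eq:Ebd}
|E(z)|\le g(\Rea z)/12,\qquad 0\le K'(s)-\log f(s)\le g(s)/2.
\end{equation}
By \eqref{eq:K1} there is a constant $C_f>0$ such that
\begin{equation}\label{eq:Binet}
e^{K(s)}=C_f\,f(s)^{s+1/2}e^{-\Phi(s)+E(s)},\qquad \Phi(s):=\int_0^s vg(v)\,dv,\quad s>0.
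\end{equation}

\section{Main results}
The small parameter of the expansion is $\eps(s)$, defined by
$$
\omega(s)=s^2g(s),\qquad \ell(s)=1+\log\frac{g(s/2)}{g(s)},\qquad
\eps(s)=\sup_{v\ge s}\frac{\ell(v)^2}{\omega(v)}.
$$
For $c,s>0$ we put $\sigma=\sqrt{cg(s)}$ and
$$
\la_0=cE(s),\quad \la_1=\frac{c(K'(s)-\log f(s))}{\sigma},\quad
\la_2=\frac{cK''(s)}{\sigma^2}-1,\quad \la_k=\frac{cK^{(k)}(s)}{\sigma^k},\ k\ge3.
$$
We give $\la_k$ the weight $d_k$, where $d_0=2$, $d_1=1$, $d_2=2$ and $d_k=k-2$ for $k\ge3$. The coefficients $A_j(s)$ are defined by termwise integration of a formal power series in $h$:
\begin{equation}\label{eq:A}
\sum_{j=0}^\infty A_j(s)h^{2j}=\frac1{\sqrt{2\pi}}\Int e^{-v^2/2}
\exp\left(\sum_{k=0}^\infty\la_kh^{d_k}\frac{(iv)^k}{k!}\right)dv.
\end{equation}
Odd powers of $h$ do not occur, since $d_k$ and $k$ have the same parity. Each $A_j$ is a polynomial in the $\la_k$. We have $A_0=1$ and
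$$
A_1=\la_0-\tfrac12\la_2-\tfrac12\la_1^2+\tfrac12\la_1\la_3+\tfrac18\la_4-\tfrac5{24}\la_3^2.
$$

\begin{thm}\label{thm:main}
Assume one of the following conditions:
\begin{enumerate}
\item[(i)] $\eps(s)\log\log s\to0$ for $s\to\infty$;
\item[(ii)] $f$ is unbounded and $\nu$ has a non-increasing density.
\end{enumerate}
Then $\eps(s)\to0$, and each $\kappa_c$ has a continuous density $e_c$ on $(0,\infty)$. For fixed $c>0$ and $N\ge1$, and with $t=f(s)^c$,
\begin{equation}\label{eq:main}
e_c(t)=\frac{C_f^c\,e^{-c\Phi(s)}}{\sqrt{2\pi c\,t\,g(s)}}
\left[\sum_{j=0}^{N-1}A_j(s)+\mathcal O\left(\eps(s)^N\right)\right],\quad s\to\infty.
\end{equation}
Moreover $A_j(s)=\mathcal O(\eps(s)^j)$.
\end{thm}

\begin{rem}\label{rem:cases}{\rm
By \eqref{eq:g} we have $1\le\ell(s)\le1+\log(2s/\omega(s))$. Therefore (i) holds as soon as
\begin{equation}\label{eq:logp}
\liminf_{s\to\infty}\frac{s^2f'(s)}{f(s)(\log s)^\theta}>0
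\end{equation}
for some $\theta>2$. Since $K''\le g$, this covers the scaling hypothesis of \cite{Le}. The class of \cite{PV} falls under (ii), as one sees by letting $a\to1$.

Condition \eqref{eq:logp} holds for every $f$ with $\underline\alpha>1/2$, however irregular $\nu$ is. Indeed, concavity gives $f(1/g(s))\le f(s+1/g(s))\le2f(s)\le2f(1)s$ for $s\ge1$, so $\omega(s)$ grows at least like a positive power of $s$.

If $\liminf sg(s)>0$, for instance if $\gamma>0$, then $\eps(s)=\mathcal O(1/s)$. For $f(s)=s$ we have $C_f=\sqrt{2\pi}$ and $\Phi(s)=s=t^{1/c}$, so \eqref{eq:main} with $N=1$ is exactly \eqref{eq:BL}. With $N=2$ the bracket in \eqref{eq:BL} becomes
$$
1+\frac{1-c^2}{24c}\,t^{-1/c}+\mathcal O(t^{-2/c}).
$$}
\end{rem}

The next result is not restricted to Bernstein functions.

\begin{thm}\label{thm:carleman}
Let $\mu$ be a probability measure on $(0,\infty)$ which is infinitely divisible for the product convolution. Assume that its moments satisfy $m_n\le n^{Cn}$, $n\ge2$, for some constant $C$. Then the following are equivalent:
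\begin{enumerate}
\item[(a)] $\mu$ is S-determinate;
\item[(b)] $\sum_{n\ge1}m_n^{-1/(2n)}=\infty$;
\item[(c)] $\sum_{n\ge1}(m_{n-1}/m_n)^{1/2}=\infty$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:indet}
For every non-constant Bernstein function $f$ and every $c>0$, the measure $\kappa_c$ is S-indeterminate if and only if
$$
\sum_{n=1}^\infty f(n)^{-c/2}<\infty.
$$
In particular it is S-determinate for $c<2/\underline\alpha$ and S-indeterminate for $c>2/\underline\alpha$, where $2/0=\infty$.
\end{cor}

\begin{cor}\label{cor:lin}
Let $\mu$ be as in Theorem~\ref{thm:carleman} and let $c>0$. The $c$'th product convolution power of $\mu$ is S-determinate if and only if the image of $\mu$ under $t\mapsto t^c$ is S-determinate.
\end{cor}

The last equivalence was conjectured by Lin \cite[Conjecture 1]{Lin} for all infinitely divisible moment sequences, and special cases are proved in \cite{PV,Si}. Corollary~\ref{cor:lin} establishes it for all Berg--Urbanik semigroups. It says nothing about moments of faster growth than $n^{Cn}$.

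\begin{thm}\label{thm:example}
Let $n_k=2^{3^k}$ and
$$
f(s)=\sum_{k=0}^\infty n_k^{1/2}\left(1-e^{-s/n_k}\right).
$$
Then \eqref{eq:logp} holds with $\theta=2$, but there are no $c,T>0$ such that $\kappa_c$ is absolutely continuous on $(T,\infty)$. The measure $\kappa_c$ is S-indeterminate if and only if $c>8$.
\end{thm}

\begin{rem}{\rm
Thus $\theta=2$ cannot be allowed in \eqref{eq:logp}, and (i) cannot be weakened to $\eps(s)=\mathcal O(1)$. We do not decide whether the factor $\log\log s$ is needed. The example also shows that Corollary~\ref{cor:indet} covers indeterminate measures for which no formula like \eqref{eq:main} can describe the tail.}
\end{rem}

\section{Proofs}
Below $C$ and $\delta$ denote positive constants which may change from line to line. They may depend on $f,c,N$, the order of a derivative, or $\mu$, but not on $s$.

We begin with Theorem~\ref{thm:main}. As in \cite{BL} we invert the Mellin transform along a line through an approximate saddle point, and near that point the computation is the classical one of \cite{D}. The main work is to estimate the rest of the line.

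Let $P$ be the image of $\kappa_c$ under the logarithm, and define probability measures by $dP_s(x)=e^{sx-cK(s)}dP(x)$. Under $P_s$ the variable $x-c\log f(s)$ has the characteristic function
$$
\varphi_s(b)=\exp\left(c\,[K(s+ib)-K(s)-ib\log f(s)]\right),
$$
and
\begin{equation}\label{eq:mod}
|\varphi_s(b)|=\exp\left(-c\int_0^\infty(1-\cos bu)e^{-su}\,d\Pi(u)\right).
\end{equation}
We put
$$
u_s=\frac{4\ell(s)}s,\qquad V_s(r)=\int_{(0,r]}u^2e^{-su}\,d\Pi(u).
$$
From $\ell(s)\ge1$ and $\omega(s)\le s$ we get
\begin{equation}\label{eq:small}
g(s)\le\eps(s),\qquad u_s\le4\eps(s),\qquad u_s^2\le16\,\eps(s)g(s).
\end{equation}

\begin{lemma}\label{lem:mom}
For $k\ge1$ we have
\begin{equation}\label{eq:mom}
\int_0^\infty u^ke^{-su}\,d\rho(u)\le(1+k^k)u_s^kg(s).
\end{equation}
If $u_s\le1$, then $V_s(u_s)\ge g(s)/4$ and
\begin{equation}\label{eq:gauss}
|\varphi_s(b)|\le e^{-\sigma^2b^2/16},\quad |b|\le1/u_s.
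\end{equation}
\end{lemma}

{\it Proof:} Note that $g(s/2)=e^{\ell(s)-1}g(s)$. The interval $(0,u_s]$ contributes at most $u_s^kg(s)$ to \eqref{eq:mom}. For $u>u_s$ we have $u^ke^{-su}\le(4k/s)^ke^{-\ell(s)}e^{-su/2}$, so $(u_s,\infty)$ contributes at most $k^ku_s^kg(s)$. In the same way
$$
\int_{(u_s,\infty)}e^{-su}\,d\rho(u)\le e^{-2\ell(s)}g(s/2)\le g(s)/2.
$$
Since $u^2d\Pi\ge\frac12d\rho$ on $(0,1]$, the bound for $V_s(u_s)$ follows. Finally \eqref{eq:gauss} follows from this bound, \eqref{eq:mod} and the inequality $1-\cos x\ge x^2/4$, $|x|\le1$. $\quad\square$

\begin{lemma}\label{lem:tail}
Under either of the conditions (i), (ii) we have $\eps(s)\to0$, and for large $s$
\begin{equation}\label{eq:tail}
\sigma\int_{|b|>1/u_s}|\varphi_s(b)|\,db\le Ce^{-\delta/\eps(s)}.
\end{equation}
\end{lemma}

{\it Proof:} {\bf Case 1.} Assume (i).

Here the pointwise bounds available for $\varphi_s$ need not be integrable. We use instead an observation going back to Wiener, cf.\ \cite{Sh}: a non-negative characteristic function $\psi$ satisfies
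\begin{equation}\label{eq:wiener}
\int_{-2B}^{2B}\psi(b)\,db\le5\int_{-B}^B\psi(b)\,db,\quad B>0.
\end{equation}
Indeed, $\Delta(b)=\max(0,1-|b|/B)$ has a non-negative Fourier transform, whence $\int\Delta(b-kB)\psi(b)\,db\le\int\Delta(b)\psi(b)\,db$. The five translates with $|k|\le2$ have sum $1$ on $[-2B,2B]$.

Let $s$ be so large that $4\eps(s)\le1$, and put $r_j=2^{-j}u_s$, $j\ge0$. The function $v\mapsto u_v$ is continuous and tends to $0$, so $r_j=u_v$ for some $v\ge s$. For this $v$ we have $v\ge1/r_j\ge2^j$, hence $\log(j+1)\le2\log\log v$ if $s$ is large. By Lemma~\ref{lem:mom} and \eqref{eq:small},
$$
V_s(r_j)\ge V_v(u_v)\ge\frac{g(v)}4\ge\frac{r_j^2}{64\,\eps(v)}.
$$
Using (i) we conclude that for large $s$ and all $j\ge0$
$$
V_s(r_j)\ge q_j:=a_jr_j^2,\qquad a_j:=\frac1{128\,\eps(s)}+\frac{128}c\log(j+1).
$$
For large $s$ we also have $a_{j+1}\le2a_j$, that is, $q_{j+1}\le q_j/2$.

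We now cut disjoint pieces out of the L\'evy measure, one for each scale. The function $Q(x)=\inf\{r\mid V_s(r)\ge x\}$ carries Lebesgue measure on $(0,V_s(u_s)]$ to $u^2e^{-su}d\Pi(u)$ on $(0,u_s]$, and it maps $(q_{j+1},q_j]$ into $(0,r_j]$. Define
$$
\chi_j(b)=\exp\left(-\frac c2\int_{q_{j+1}}^{q_j}\frac{1-\cos(bQ(x))}{Q(x)^2}\,dx\right),\qquad
\psi_j=|\varphi_s|^{1/2}\chi_1\cdots\chi_j,
$$
with $\psi_0=|\varphi_s|^{1/2}$. All these are positive characteristic functions, being of L\'evy--Khinchin form. By \eqref{eq:mod} we have $\chi_1\cdots\chi_j\ge|\varphi_s|^{1/2}$, so $|\varphi_s|\le\psi_j$.

On the set $S_j=\{b\mid 1/r_{j-1}<|b|\le1/r_j\}$, $j\ge1$, we have
$$
\chi_j(b)\le e^{-cb^2q_j/16}\le e^{-ca_j/64}=\frac{\eta}{(j+1)^2},\qquad \eta:=\exp\left(-\frac{c}{2^{13}\eps(s)}\right).
$$
Let $I_j$ be the integral of $\psi_j$ over $|b|\le1/r_j$. Applying \eqref{eq:wiener} to $\psi_{j-1}$ we find
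$$
\int_{S_j}\psi_j(b)\,db\le\frac{5\eta}{(j+1)^2}I_{j-1},\qquad
I_j\le\left(1+\frac5{(j+1)^2}\right)I_{j-1}.
$$
Thus $I_j\le CI_0$ for all $j$, and $I_0\le C/\sigma$ by \eqref{eq:gauss}. Summing the integrals over the sets $S_j$ gives \eqref{eq:tail}.

\medskip
{\bf Case 2.} Assume (ii), and let $\nu(x)$ denote the right-continuous version of the density.

The function $s^2f'(s)=\gamma s^2+\int_0^\infty xe^{-x}\nu(x/s)\,dx$ is non-decreasing, and $f(s)\le2f(s/2)$. Hence $g(s/2)\le8g(s)$, so $\ell(s)<4$ and $1/u_s\ge s/16$. For $s>v>0$ the same monotonicity gives $f(s)-f(v)\le s^2f'(s)/v$. As $f$ is unbounded, $\liminf\omega(s)\ge v$ for every $v$, and so $\eps(s)\to0$.

Write $e^{-sx}\nu(x)=m((x,\infty))$ with a positive measure $m$. By Fubini's theorem,
$$
\Ima f(s+iy)=\gamma y+\frac1y\int_0^\infty(1-\cos xy)\,dm(x)\ge0,\quad y>0.
$$
Let $B\ge s/32$. Since $\int_B^{2B}(1-\cos xy)\,dy\ge\delta B\min(1,B^2x^2)$, we get
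$$
\int_B^{2B}\Ima f(s+iy)\,dy\ge\delta B^2\left(\gamma+\int_0^{1/B}xe^{-sx}\nu(x)\,dx\right)\ge\delta B^2f'(B).
$$
In the last step we used that $sx\le32$, and that $f'(B)\le\gamma+3\int_0^{1/B}x\nu(x)\,dx$ because $\nu$ is non-increasing. For $B\le y\le2B$ we have $|s+iy|\le34B$, so \eqref{eq:f} and $|1-e^{-zx}|\le\min(2,|z|x)$ give $|f(s+iy)|\le Cf(B)$. From $\arg f\ge\Ima f/|f|\ge0$ it follows that
\begin{equation}\label{eq:block}
\int_B^{2B}\arg f(s+iy)\,dy\ge\delta\,\omega(B),\quad B\ge s/32.
\end{equation}

By \eqref{eq:K1}, \eqref{eq:Ebd} and $|f(s+ib)|\le f(s)+|b|f'(s)\le(1+|b|/s)f(s)$, we have for $s\ge1$
$$
|\varphi_s(b)|\le C(1+|b|/s)^{c/2}\exp\left(-c\int_0^{|b|}\arg f(s+iy)\,dy\right).
$$
Put $B_j=2^js/32$. We have $\omega(B_j)\ge2^{-10}\omega(s)$ when $B_j\le s$, and $\omega(v)\ge1/\eps(s)$ when $v\ge s$. Using \eqref{eq:block} for $B_0,\ldots,B_{j-1}$ we therefore obtain
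$$
|\varphi_s(b)|\le C\,2^{cj/2}\exp\left(-\delta\omega(s)-\delta j/\eps(s)\right),\quad B_j\le|b|\le B_{j+1},\ j\ge1.
$$
For large $s$ the left-hand side of \eqref{eq:tail} is thus at most $C\sigma s\,e^{-\delta\omega(s)}e^{-\delta/\eps(s)}$. Since $\sigma s=\sqrt{c\,\omega(s)}$, this proves \eqref{eq:tail}. $\quad\square$

\medskip
{\it Proof of Theorem~\ref{thm:main}.} By Lemma~\ref{lem:tail}, $\varphi_s$ is integrable for large $s$. So $P_s$ has a continuous density, and hence so have $P$ and $\kappa_c$. For $t=f(s)^c$, Fourier inversion and \eqref{eq:Binet} give
\begin{equation}\label{eq:inv}
e_c(t)=\frac{e^{cK(s)}}{2\pi t^{s+1}}\Int\varphi_s(b)\,db
=\frac{C_f^c\,e^{-c\Phi(s)}}{2\pi\sigma\sqrt t}\Int e^{\la_0}\varphi_s(v/\sigma)\,dv.
\end{equation}
Write $\eps=\eps(s)$. We claim that
\begin{equation}\label{eq:weights}
\la_k=\mathcal O(\eps^{d_k/2}),\quad k\ge0.
\end{equation}
For $k=0,1$ this follows from \eqref{eq:Ebd} and \eqref{eq:small}. For $k=2$ we use $0\le1-u/(e^u-1)\le u/2$ and \eqref{eq:mom}, which give $0\le g(s)-K''(s)\le u_sg(s)$. For $k\ge3$ and all real $b$, \eqref{eq:mom} and \eqref{eq:small} give
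\begin{equation}\label{eq:der}
\frac{c|K^{(k)}(s+ib)|}{\sigma^k}\le\frac c{\sigma^k}\int_0^\infty u^{k-2}e^{-su}\,d\rho(u)
\le C\left(\frac{u_s}\sigma\right)^{k-2}\le C\eps^{(k-2)/2}.
\end{equation}
This proves \eqref{eq:weights}, and hence $A_j(s)=\mathcal O(\eps^j)$.

By \eqref{eq:gauss} and \eqref{eq:tail}, the range $|v|>\eps^{-1/8}$ contributes $\mathcal O(\eps^N)$ to the last integral in \eqref{eq:inv}. Taylor's formula and \eqref{eq:der} with $k=2N+2$ give
$$
e^{\la_0}\varphi_s(v/\sigma)=\exp\left(-\frac{v^2}2+T(v)+\mathcal O(\eps^Nv^{2N+2})\right),\qquad
T(v)=\sum_{k=0}^{2N+1}\la_k\frac{(iv)^k}{k!}.
$$
For $|v|\le\eps^{-1/8}$ both $T(v)$ and the error term are bounded, because $d_k/2>k/8$ for all $k$. Also $|T(v)|\le C\eps^{1/2}(1+|v|)^{2N+1}$. In this range we therefore have
$$
e^{\la_0}\varphi_s(v/\sigma)=e^{-v^2/2}\left[\sum_{n=0}^{2N-1}\frac{T(v)^n}{n!}+\mathcal O\left(\eps^N(1+|v|)^{C}\right)\right].
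$$
The monomials in the $\la_k$ of total weight at least $2N$ can be moved into the error term. What remains is the part of degree less than $2N$ in $h$ of the formal exponential in \eqref{eq:A}, taken at $h=1$. Extending its integral to the whole line costs another $\mathcal O(\eps^N)$. So the last integral in \eqref{eq:inv} equals $\sqrt{2\pi}\sum_{j<N}A_j(s)+\mathcal O(\eps^N)$, which gives \eqref{eq:main}. $\quad\square$

\medskip
For Theorem~\ref{thm:carleman} we shall bound polynomials by a harmonic majorant. This is the classical idea behind Krein's criterion and weighted polynomial approximation, see \cite{Ko}. In place of a lower bound for a density we use an upper bound for a logarithmic potential, through the following estimate of Cartan type.

\begin{lemma}\label{lem:cartan}
Let $L\ge1$, and let $\vartheta$ be a probability measure on $[-1,1]$ with
\begin{equation}\label{eq:pot}
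\int\log^+\frac1{|x-a|}\,d\vartheta(x)\le L,\quad a\in\mathbb C.
\end{equation}
If $F$ is entire, $F(0)\ne0$ and $|F(z)|\le1$ for $|z|\le4$, then
$$
\int\log|F|\,d\vartheta\ge4L\log|F(0)|.
$$
\end{lemma}

{\it Proof:} Dividing $F$ by the finite Blaschke product of its zeros $a_j$ in $|z|<4$, we can write
$$
-\log|F(z)|=H(z)+\sum_jG(z,a_j),\qquad G(z,a)=\log\frac{|16-\overline az|}{4|z-a|},
$$
where $H\ge0$ is harmonic in $|z|<4$. It suffices to show that the integral of each term is at most $4L$ times its value at $0$. For $H$, and for $G(\cdot,a)$ with $|a|\ge2$, Harnack's inequality in $|z|<2$ gives this with the factor $3$. For $|a|<2$ we have
$$
\int G(x,a)\,d\vartheta(x)\le\log(9/2)+L\le4L\log2\le4L\,G(0,a).\quad\square
$$

\medskip
{\it Proof of Theorem~\ref{thm:carleman}.} Put $y_n=(m_n/m_{n-1})^{1/2}$. This sequence is non-decreasing, so $m_n^{1/(2n)}\le y_n$, and (c) implies (b). That (b) implies (a) is Carleman's criterion, see \cite{ST}. We now assume $\sum1/y_n<\infty$ and prove that $\mu$ is S-indeterminate.

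\medskip
{\bf Step 1.} Let now $P$ be the image of $\mu$ under the logarithm, and for $s\ge0$ put
$$
\La(s)=\log\int e^{sx}\,dP(x),\qquad dP_s(x)=e^{sx-\La(s)}\,dP(x).
$$
For $s>0$ the measure $P_s$ has mean $\La'(s)$ and variance $\La''(s)$. By convexity,
\begin{equation}\label{eq:yn}
\La'(n-1)\le2\log y_n\le\La'(n),\quad n\ge2.
\end{equation}
The L\'evy--Khinchin formula for $P$ extends to the right half-plane, see \cite[Theorem 25.17]{Sa}. A Gaussian part, or L\'evy mass on $(0,\infty)$, would keep $\La''$ above a positive constant, contrary to the bound on $m_n$. Hence
$$
\La''(s)=\int_0^\infty u^2e^{-su}\,d\Pi(u),
$$
where $\Pi$ now denotes the reflected L\'evy measure of $P$. The measure $P_s$ is infinitely divisible with reflected L\'evy measure $e^{-su}d\Pi(u)$.

Since $1/y_n$ is non-increasing and summable, $y_n/n\to\infty$, and \eqref{eq:yn} gives $\La'(s)\ge2\log s$ for large $s$. In particular $\La$ is eventually positive and increasing. Furthermore $s\La'(s)\le\La(2s)-\La(s)$, and $s\La''(s)\le2(\La'(s)-\La'(s/2))$ because $\La''$ decreases. So there are constants $A\ge2$ and $s_0\ge3$ such that
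\begin{equation}\label{eq:La}
2\log s\le\La'(s)\le A\log s,\qquad \La''(s)\le\tfrac12s^{-2/3},\qquad s\ge s_0.
\end{equation}

\medskip
{\bf Step 2.} Define
$$
W(t)=\sum_{k=1}^\infty\log(1+t/y_k^2),\quad t\ge0.
$$
For $s\ge s_0$ put $t=e^{\La'(s)}$, $r=s^{-1/3}$ and $J=[\log t-r,\log t+r]$. By Chebyshev's inequality $P_s(J)\ge1/2$. Let $\vartheta_s$ be the normalized restriction of $P_s$ to $J$, moved to $[-1,1]$ by $x\mapsto(x-\log t)/r$. We claim that, after increasing $s_0$, the measure $\vartheta_s$ satisfies \eqref{eq:pot} with $L=C\log s$, and that every polynomial $p$ satisfies
\begin{equation}\label{eq:dom}
\int|p(te^{rx})|\,d\vartheta_s(x)\le e^{2W(t)}\|p\|,\qquad \|p\|:=\int|p|\,d\mu.
\end{equation}

The left-hand side of \eqref{eq:dom} is at most $2\exp(s\log t+sr-\La(s))\|p\|$. Let $n$ be the integer part of $s$. For large $s$ we have $\La(s)\ge\La(n)=\sum_{k\le n}\log y_k^2$, so the logarithm of the factor in front of $\|p\|$ is at most
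$$
\left(\log2+s^{2/3}+\log t\right)+\sum_{k=1}^n\log(t/y_k^2).
$$
The sum is at most $W(t)$. By \eqref{eq:La} the bracket is at most $n\log2$ for large $s$, and $n\log2\le W(t)$ because $y_k^2\le t$ for $k\le n$. This proves \eqref{eq:dom}.

For \eqref{eq:pot} we use the concentration inequality of Le Cam and Esseen, see \cite[Chap.\ III]{Pe}. It states that an infinitely divisible law with L\'evy measure $\tau\ne0$ gives every interval of length $2/R$ a mass at most
$$
C\left(\int\min(1,R^2u^2)\,d\tau(u)\right)^{-1/2},
$$
where $C$ is an absolute constant. Let $R\ge(2s)^A$ and $R_1=R^{1/A}$, so that $2s\le R_1<R$. From $\min(1,R^2u^2)\ge\int_0^Rxu^2e^{-xu}\,dx$ and \eqref{eq:La} we get
\begin{align*}
\int_0^\infty\min(1,R^2u^2)e^{-su}\,d\Pi(u)&\ge\int_s^{s+R}(v-s)\La''(v)\,dv\\
&\ge\frac{R_1}2\left(\La'(R)-\La'(R_1)\right)\ge\frac{R_1}2\log R\ge\frac{R_1}2.
\end{align*}
Thus $P_s(\{x\mid|x-a|\le1/R\})\le CR^{-1/(2A)}$ for these $R$ and all $a\in\mathbb C$, and
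$$
\int\log^+\frac1{|x-a|}\,dP_s(x)=\int_1^\infty P_s(\{x\mid|x-a|<1/R\})\,\frac{dR}R\le A\log(2s)+C.
$$
Restricting to $J$ and normalizing at most doubles this bound, and the dilation by $1/r\ge1$ does not increase it. The claim is proved.

\medskip
{\bf Step 3.} Put $t_0=e^{\La'(s_0)}$, $\beta=1-1/(8A)$ and
$$
U(w)=\Rea\left[(1+w)^\beta\right]+4\sum_{k=1}^\infty\log|1+w/y_k|,\quad \Rea w\ge0.
$$
This function is harmonic in the open half-plane. On the closed half-plane it is Lipschitz with constant $1+4\sum1/y_k<\infty$, and for real $y$
\begin{equation}\label{eq:U}
U(w)\ge\cos(\pi\beta/2)|w|^\beta,\qquad U(iy)=U(-iy)\ge\cos(\pi\beta/2)|y|^\beta+2W(y^2).
\end{equation}

Let $p\ne0$ be a polynomial; the constants below do not depend on $p$. The subharmonic function $\log|p(t_0-w^2)|-U(w)$ tends to $-\infty$ for $|w|\to\infty$. It therefore attains its maximum $M$ over $\Rea w\ge0$ at a boundary point $iy$. Put $t=t_0+y^2$, choose $s\ge s_0$ with $t=e^{\La'(s)}$, and let $r,\vartheta_s,L$ be as in Step 2.

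For $|z|\le4$ write $te^{rz}=t_0-w^2$ with $\Rea w\ge0$. Then
$$
|w-iy|\,|w+iy|=t|e^{rz}-1|\le Ctr,
$$
so $w$ lies within $C\sqrt{tr}$ of $iy$ or of $-iy$. Hence $U(w)\le U(iy)+D$ with $D=C\sqrt{tr}$. It follows that
$$
F(z)=p(te^{rz})\,e^{-M-U(iy)-D}
$$
satisfies $|F(z)|\le1$ for $|z|\le4$, while $\log|F(0)|=-D$. Lemma~\ref{lem:cartan}, Jensen's inequality and \eqref{eq:dom} give
$$
M+U(iy)\le4LD+\int\log|p(te^{rx})|\,d\vartheta_s(x)\le4LD+2W(t)+\log\|p\|.
$$
Here $W(t)\le W(t_0)+W(y^2)$. Since $s\ge t^{1/A}$ by \eqref{eq:La}, we also have
$$
4LD\le Ct^{1/2}s^{-1/6}\log s\le Ct^{1/2-1/(8A)}\le C\left(1+|y|^{1-1/(4A)}\right).
$$
Together with \eqref{eq:U} this yields
$$
M-\log\|p\|\le2W(t_0)+C\left(1+|y|^{1-1/(4A)}\right)-\cos(\pi\beta/2)|y|^\beta.
$$
The right-hand side is bounded above in $y$, because $\beta>1-1/(4A)$. As $\log|p(0)|\le M+U(\sqrt{t_0})$, there is a constant $C_0$ such that
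$$
|p(0)|\le C_0\int|p|\,d\mu
$$
for all polynomials $p$.

By the Hahn--Banach theorem there is a real measurable function $h$ with $|h|\le C_0$ and $\int ph\,d\mu=p(0)$ for all real polynomials $p$. Add to $(1-h/C_0)\,d\mu$ the mass $1/C_0$ at the origin. The result is a positive measure on $[0,\infty)$ with the moments $m_n$, and it differs from $\mu$, which has no mass at the origin. $\quad\square$

\medskip
{\it Proof of Corollary~\ref{cor:indet}.} Since $f(n)\le nf(1)$, Theorem~\ref{thm:carleman} applies to $\kappa_c$, and $y_n=f(n)^{c/2}$. The series converges if $c\,\underline\alpha>2$. Conversely, if it converges, then $f(n)^{c/2}\ge n$ for large $n$, so $c\,\underline\alpha\ge2$. $\quad\square$

\medskip
{\it Proof of Corollary~\ref{cor:lin}.} By \eqref{eq:yn}, condition (c) means that $\int_1^\infty e^{-\La'(s)/2}ds=\infty$. For the two measures in question $\La(s)$ is replaced by $c\La(s)$ and by $\La(cs)$. Both satisfy the hypotheses of Theorem~\ref{thm:carleman}, and for both the condition becomes $\int_1^\infty e^{-c\La'(s)/2}ds=\infty$. $\quad\square$

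\medskip
{\it Proof of Theorem~\ref{thm:example}.} The series defines a Bernstein function because $\sum n_k^{-1/2}<\infty$. Write $n=n_k$, so that $n_{k+1}=n^3$; the constants below do not depend on $k$. For $n\le s\le n^3$ we have
$$
\delta\le\frac{f(s)}{n^{1/2}+sn^{-3/2}}\le C,\qquad f'(s)\ge n^{-1/2}e^{-s/n}+e^{-1}n^{-3/2}.
$$
Hence $\omega(s)\ge\delta n^{1/2}$ for $n\le s\le\frac12n\log n$, next $\omega(s)\ge\delta(\log n)^2$ for $\frac12n\log n\le s\le n^2$, and finally $\omega(s)\ge\delta s$ for $n^2\le s\le n^3$. This proves \eqref{eq:logp} with $\theta=2$.

The estimate for $f$ also shows that $f(s)\ge\delta s^{1/4}$ for $s\ge2$, and that the sum of $f(j)^{-4}$ over $n\le j\le n^2$ is at least $\delta$. By Corollary~\ref{cor:indet}, $\kappa_c$ is S-indeterminate precisely for $c>8$.

It remains to disprove absolute continuity, and we return to the notation of \eqref{eq:mod}. Inserting $1/(e^u-1)=\sum_{j\ge1}e^{-ju}$ we get for all $s>0$
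\begin{equation}\label{eq:prod}
-\frac1c\log|\varphi_s(b)|\le\int_0^\infty(1-\cos bu)\,d\Pi(u)=\sum_{j=1}^\infty\log\frac{|f(j+ib)|}{f(j)}.
\end{equation}
Take $b=2\pi n$ and put $D_j=f(j+ib)-f(j)$. The $j$'th term of the sum is at most $\Rea D_j/f(j)+|D_j|^2/f(j)^2$. Since $n_l$ divides $n$ for $l\le k$, only the terms of $f$ with index $l>k$ contribute to $D_j$. Therefore
$$
|D_j|\le Cn^{-1/2},\qquad 0\le\Rea D_j\le Cn^2\sum_{l>k}n_l^{-3/2}e^{-j/n_l}.
$$
In addition $|D_j|/f(j)\le bg(j)\le2\pi n/j$. We have $f(j)\ge f(1)$ for all $j$, and $f(j)\ge\delta n^{1/2}$ for $j>n$. Splitting the first of the following sums at $n$ and $n^2$, and the second at $n$, we find
\begin{align*}
\sum_{j=1}^\infty\frac{|D_j|^2}{f(j)^2}&\le C\left(n\cdot n^{-1}+n^2\cdot n^{-2}+\sum_{j>n^2}\frac{n^2}{j^2}\right)\le C,\\
\sum_{j=1}^\infty\frac{\Rea D_j}{f(j)}&\le C\left(n^3\sum_{l>k}n_l^{-3/2}+n^{3/2}\sum_{l>k}n_l^{-1/2}\right)\le C.
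\end{align*}
By \eqref{eq:prod} we thus have $|\varphi_s(2\pi n_k)|\ge\delta$ for all $k$ and all $s>0$.

Suppose that $\kappa_c$ is absolutely continuous on $(T,\infty)$. Letting $k\to\infty$, the Riemann--Lebesgue lemma gives $P_s((-\infty,\log T])\ge\delta$ for all $s>0$. This contradicts Chebyshev's inequality, since $P_s$ has mean $cK'(s)\ge c\log f(s)\to\infty$ and variance $cK''(s)\le c/s$. $\quad\square$

\end{document}
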